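\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mk}[1]{\mathfrak{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Homogeneous hypersurfaces in rank two: a short proof]{A short proof of the
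classification of homogeneous hypersurfaces in some noncompact symmetric spaces
of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove Solonenko's classification of the homogeneous hypersurfaces in
$\SL(3,\Hq)/\Sp(3)$, $\SO(5,\C)/\SO(5)$, and $\Gr^*(2,\C^{n+4})$, $n\geqslant1$,
replacing the case-by-case study of the nilpotent construction with one short
argument valid for every irreducible rank-two root system except $G_2$.
\end{abstract}

\maketitle

\section{Introduction}

A closed connected group of isometries of a complete Riemannian manifold acts with
cohomogeneity one if its principal orbits are hypersurfaces. These orbits are the
homogeneous hypersurfaces. Classifying them up to congruence amounts to classifying
the actions up to orbit equivalence, that is, up to isometries carrying orbits to
orbits.

For irreducible symmetric spaces of compact type this was done by Kollross
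\cite{Ko}. In the noncompact type, Berndt and Tamaru determined the actions without
singular orbits \cite{BT03}, those with a totally geodesic singular orbit
\cite{BT04}, and, building on work of Berndt and Br\"uck \cite{BB}, all actions on
complex hyperbolic spaces \cite{BT07}. They then showed in \cite{BT13} that any
remaining action on an irreducible space either is the canonical extension of an
action on a boundary component or comes from the nilpotent construction. The input
of the latter is a subspace of a certain representation, subject to two transitivity
conditions. Finding these subspaces is the hard part of each explicit
classification.

Several spaces of rank two were treated in \cite{BT13} and \cite{BD}. Solonenko
\cite{So} added $\SL(3,\Hq)/\Sp(3)$, $\SO(5,\C)/\SO(5)$, and
$\Gr^*(2,\C^{n+4})=\SU(n+2,2)/\mathrm{S}(\U(n+2)\U(2))$. His proof goes through five
representations separately, computes normalizers of subspaces in coordinates, and
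relies on the classification of protohomogeneous subspaces of $\Hq^n$ from
\cite{DDR}. Later Sanmart\'in-L\'opez and Solonenko \cite{SS} solved the nilpotent
construction problem in every rank, leaving aside the question of which of the
resulting actions are equivalent. They first prove a structure theorem for transitive
groups of isometries. They then eliminate spaces by their root systems and
multiplicities, and finish with a study of shape operators in types $B_r$ and $BC_r$.

In this article we give a short proof of the three classification theorems of
\cite{So}, including the inequivalence of the listed actions (Theorems \ref{thm:A},
\ref{thm:B}, and \ref{thm:C}). The main step is Theorem \ref{thm:nil}, which rests on
two observations. First, one of the transitivity conditions says that the subspace has
a compact orbit in a Grassmannian, so a limit along a one-parameter group makes it
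compatible with the root spaces. Second, the subspace then either lies in a simple
root space, which gives a canonical extension, or commutes with its orthogonal
complement, which gives a totally geodesic orbit. No subspaces have to be listed, and
multiplicities play no role.

The outline of this argument (adapt the subspace to the root spaces, set aside
canonical extensions, prove total geodesy in the solvable model) is that of
\cite{SS}. A first reduction to parabolic normalizers appears in
\cite[Section 3]{BD}. Our limit argument is the classical proof of a special case of
the real Borel fixed point theorem \cite{Vi}. Telling extensions apart by curvature in
normal directions is an idea from \cite{BD} and \cite{So}. Our contribution is the
short proof of Theorem \ref{thm:nil}; its statement is covered by \cite{SS}. Apart
from textbook facts, we use only the results of Berndt, Br\"uck, and Tamaru recalled
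in Section \ref{sec:prelim}, which are also the starting point of \cite{So}. No result
of \cite{BD,DDR,SS,So} is used.

Section \ref{sec:prelim} sets up notation and states the quoted results. Section
\ref{sec:nil} deals with the nilpotent construction and the congruence problem for all
the spaces at once. Sections \ref{sec:A}, \ref{sec:B}, and \ref{sec:C} read off the
three lists.

\section{Preliminaries}\label{sec:prelim}

Throughout, $M=G/K$ is an irreducible symmetric space of noncompact type and rank two
whose restricted root system $\Sigma$ is not of type $G_2$. The group $G$ is connected
and simple with finite center, and $K$ is the stabilizer of $o\in M$. Our notation is
close to that of \cite{BT13} and \cite{So}, and \cite{Kn} is our reference for
structure theory.

\subsection{Roots and parabolic subalgebras}
Let $\mk g=\mk k\oplus\mk p$ be the Cartan decomposition, $\theta$ the Cartan
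involution, and $B$ the Killing form. The inner product $\ip XY=-B(X,\theta Y)$
induces the metric of $M$, and $\ominus$ denotes orthogonal complement. Fix a maximal
abelian subspace $\mk a\subset\mk p$, with root spaces $\mk g_\lambda$ and centralizer
$\mk g_0=\mk k_0\oplus\mk a$. We put $\mk g_\lambda=0$ if
$\lambda\notin\Sigma\cup\{0\}$, and we let $H_\lambda\in\mk a$ be dual to $\lambda$.
Choose simple roots $\alpha_1,\alpha_2$, and let $\mk n$ be the sum of the positive
root spaces. If $\Sigma$ is not of type $A_2$, it is of type $B_2$ or $BC_2$, and we
take $\alpha_1=e_1-e_2$ and $\alpha_2=e_2$ with $e_1,e_2$ orthogonal and of equal
length.

For $X\in\mk g_\lambda$, $\lambda\in\Sigma$, we have
\begin{equation}\label{eq:adj}
\ad(X)^*=-\ad(\theta X),\qquad [\theta X,X]=|X|^2H_\lambda .
\end{equation}
Thus $\ad(X)\ad(X)^*-\ad(X)^*\ad(X)=|X|^2\ad(H_\lambda)$. Evaluating on
$Y\in\mk g_\mu$ gives
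\begin{equation}\label{eq:norm}
|[\theta X,Y]|^2=|[X,Y]|^2+\ip\lambda\mu\,|X|^2|Y|^2 .
\end{equation}

Whenever an index $j\in\{1,2\}$ is fixed, we write $\alpha=\alpha_j$ and let $\beta$
be the other simple root. Define
\begin{gather*}
\mk a^j=\R H_\beta,\qquad \mk a_j=\ker\beta,\qquad
\mk n^j=\mk g_\beta\oplus\mk g_{2\beta},\qquad \mk n_j=\mk n\ominus\mk n^j,\\
\mk l_j=\theta\mk n^j\oplus\mk g_0\oplus\mk n^j,\qquad
\mk m_j=\mk l_j\ominus\mk a_j,\qquad \mk k_j=\mk l_j\cap\mk k .
\end{gather*}
We write $A,N,A_j,N_j,L_j,M_j,K_j$ for the corresponding \emph{connected} subgroups.
The boundary component $B_j=M_j\cdot o$ is a totally geodesic symmetric space of rank
one with Iwasawa algebra $\mk a^j\oplus\mk n^j$. The group $M_j$ maps onto the identity
component $I^0(B_j)$ of its isometry group and normalizes $A_jN_j$. We also have
$F_j=L_j\cdot o=L_j/K_j\simeq B_j\times\R$.

The coefficient of $\alpha$ defines an $L_j$-invariant grading
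$\mk n_j=\bigoplus_{\nu\geqslant1}\mk n_j^\nu$. Let $\Delta$ be the set of roots
occurring in $\mk n_j^1$. In type $A_2$ it is $\{\alpha,\alpha+\beta\}$. In the other
types it is $\{e_1-e_2,e_1,e_1+e_2\}$ for $j=1$ and $\{e_2,e_1\}$ for $j=2$. In every
case
\begin{equation}\label{eq:notG2}
\ip\lambda\mu\geqslant0\quad\text{for all }\lambda,\mu\in\Delta,
\qquad\text{and}\qquad \mk n_j^\nu=0\quad\text{for }\nu\geqslant3 .
\end{equation}

\begin{lemma}\label{lem:roots}
Let $\lambda\in\Delta$ and $0\neq X\in\mk g_\lambda$. If $\lambda=\alpha$, then
$[Z,X]\neq0$ for all nonzero $Z\in\mk g_\beta$. If $\lambda\neq\alpha$, then
$[\mk g_{-\beta},X]\neq0$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:norm}, since $\ip\alpha\beta<0$. So does the
second when $\ip\lambda\beta>0$. This leaves $j=1$ and $\lambda=e_1=\alpha+\beta$. Take
$0\neq Y\in\mk g_\alpha$. As $\ip\alpha\lambda>0$, the vector
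$Z=[\theta Y,X]\in\mk g_\beta$ is nonzero by \eqref{eq:norm}. By \eqref{eq:adj},
$\ip{[\theta Z,X]}{Y}=\ip{X}{[Y,Z]}=-|Z|^2\neq0$.
\end{proof}

\subsection{The solvable model}
The group $AN$ acts simply transitively on $M$, so we may identify $T_oM$ with
$\mk a\oplus\mk n$. The Riemannian metric $(\cdot,\cdot)$ then equals $\ip\cdot\cdot$
on $\mk a$ and $\frac12\ip\cdot\cdot$ on $\mk n$, with $\mk a\perp\mk n$. Let
$\mk u\subseteq\mk a\oplus\mk n$ be an $\ad(\mk a)$-invariant subspace for which
$\mk s=(\mk a\oplus\mk n)\ominus\mk u$ is a subalgebra. We denote by $S_{\mk u}$ the
orbit through $o$ of the connected subgroup with Lie algebra $\mk s$. It is a closed
submanifold with normal space $\mk u$ at $o$. By the Koszul formula, its second
fundamental form is given by
\begin{equation}\label{eq:II}
2(\II(X,Y),\xi)=([\xi,X],Y)+([\xi,Y],X),\qquad X,Y\in\mk s,\ \xi\in\mk u .
\end{equation}
In particular, $S_{\mk u}$ is totally geodesic if $[\mk u,\mk s]\subseteq\mk u$.

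\subsection{Classes of cohomogeneity-one actions}\label{ssec:classes}
All acting groups are closed and connected. A cohomogeneity-one action on a symmetric
space of noncompact type either has no singular orbit, and then its orbits form a
Riemannian foliation, or has exactly one, and then the other orbits are the tubes
around it \cite{BB}. Hence two actions with singular orbits are orbit equivalent if and
only if these orbits are congruent. An orbit of codimension at least two is the
singular orbit of a cohomogeneity-one action precisely when the isotropy group is
transitive on the unit normal sphere. Such an orbit is minimal, because the isotropy
group fixes its mean curvature vector.

\emph{Foliations.} For a line $\ell\subset\mk a$, let $H_\ell$ be the connected group
with Lie algebra $(\mk a\ominus\ell)\oplus\mk n$. For a line
$\ell_i\subseteq\mk g_{\alpha_i}$, let $H_i$ be the connected group with Lie algebra
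$\mk a\oplus(\mk n\ominus\ell_i)$.

\emph{Canonical extension.} Suppose $H'\subset M_j$ acts on $B_j$ with cohomogeneity
one and singular orbit $S'$. Then $H'A_jN_j$ acts on $M$ with cohomogeneity one and
singular orbit $A_jN_j\cdot S'$ \cite[Section 4]{BT13}. Since $M_j$ normalizes
$A_jN_j$, moving $S'$ by an element of $I^0(B_j)$ gives an equivalent extension.

\emph{Nilpotent construction.} Let $\mk v\subseteq\mk n_j^1$ have dimension at least
two, and put $\mk v^\perp=\mk n_j^1\ominus\mk v$. Let $P$ be the identity component of
the normalizer of $\mk v^\perp$ in $L_j$, and let $C$ be that of $P\cap K$. Assume:
\begin{enumerate}[(N1)]
\item $P$ is transitive on $F_j$;
\item $C$ is transitive on the unit sphere of $\mk v$.
\end{enumerate}
Then $H_{j,\mk v}=P\exp(\mk n_j\ominus\mk v)$ acts on $M$ with cohomogeneity one, and
its orbit through $o$ is singular of codimension $\dim\mk v$ \cite[Section 4]{BT13}.
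Replacing $\mk v$ by $\Ad(k)\mk v$, $k\in K_j$, preserves (N1) and (N2) and conjugates
$H_{j,\mk v}$ by $k$.

\begin{theorem}[Berndt--Tamaru]\label{thm:BT}\leavevmode
\begin{enumerate}[\normalfont(a)]
\item \textup{(\cite{BT03})} The groups $H_\ell$ and $H_i$ act with cohomogeneity one
and without singular orbits, and every such action is orbit equivalent to one of
these. The choice of $\ell_i$ is immaterial, and the only other equivalences are
induced by symmetries of the Dynkin diagram. The orbits of $H_\ell$ are mutually
congruent, while $H_i$ has exactly one minimal orbit.
\item \textup{(\cite[Theorem 1.1]{BT13})} An action whose singular orbit is not totally
geodesic is orbit equivalent to a canonical extension from some $B_j$ or to the action
of some $H_{j,\mk v}$.
\item \textup{(\cite[Theorems 3.3 and 4.2]{BT04})} In the three spaces below, the
totally geodesic singular orbits are the following, each forming a single congruence
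class:
\begin{itemize}
\item in $\SL(3,\Hq)/\Sp(3)$: $\R H^5\times\R$ and $\SL(3,\C)/\SU(3)$;
\item in $\SO(5,\C)/\SO(5)$: $\SO(4,\C)/\SO(4)$;
\item in $\Gr^*(2,\C^{n+4})$: $\Gr^*(2,\C^{n+3})$, $\C H^{n+2}$, and, if $n=2m$, also
$\Hq H^{m+1}$.
\end{itemize}
\end{enumerate}
\end{theorem}

\subsection{Rank-one case}\label{ssec:rankone}
Suppose $B_j$ is a real or complex hyperbolic space. If $B_j\simeq\C H^{n+1}$, its
complex structure $I$ preserves $\mk g_\beta\simeq\C^n$ and interchanges the lines
$\mk a^j$ and $\mk g_{2\beta}$. A real subspace $\mk u$ has constant K\"ahler angle
$\varphi$ if $I\xi$ makes the angle $\varphi$ with $\mk u$ for all nonzero
$\xi\in\mk u$. We call $\mk u\subseteq\mk a^j\oplus\mk n^j$ \textbf{standard} in the
following cases:
\begin{itemize}
\item $\mk u=\mk a^j\oplus\mk n^j$;
\item $\mk u\subseteq\mk g_\beta$ and $\dim\mk u\geqslant2$, with $\mk u$ of constant
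K\"ahler angle if $B_j\simeq\C H^{n+1}$;
\item $B_j\simeq\C H^{n+1}$ and $\mk u=\mk u'\oplus\mk g_{2\beta}$, with
$\mk u'\subset\mk g_\beta$ totally real of dimension $n$.
\end{itemize}
In each case $\mk u\cap\mk g_\beta\neq0$, and
$\mk w=(\mk a^j\oplus\mk n^j)\ominus\mk u$ is a subalgebra. Let $W$ be its connected
group. The criterion after \eqref{eq:II}, applied to $B_j$, shows that the orbits
$W\cdot o$ include the totally geodesic $\R H^k\subset\R H^m$
($0\leqslant k\leqslant m-2$), $\C H^k\subset\C H^{n+1}$ ($0\leqslant k\leqslant n$),
and $\R H^{n+1}\subset\C H^{n+1}$. The known classification, which in the real case
goes back to Cartan, therefore reads as follows.

\begin{theorem}[{\cite{BB}, \cite[Section 4]{BT07}}]\label{thm:rankone}
Up to $I^0(B_j)$, the singular orbits of cohomogeneity-one actions on $B_j$ are exactly
the orbits $W\cdot o$ with $\mk u$ standard. The class of $W\cdot o$ depends only on
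$\dim\mk u$ and, in the complex case, on the K\"ahler angle of $\mk u$. The space
$\C^n$ has a subspace of dimension $k\geqslant2$ and constant K\"ahler angle $\varphi$
exactly when $\varphi=0$ and $k\leqslant2n$ is even, or $\varphi=\frac\pi2$ and
$k\leqslant n$, or $0<\varphi<\frac\pi2$ and $k\leqslant n$ is even.
\end{theorem}

Let $\mk c(\mk w)$ be the Lie algebra of the stabilizer of $W\cdot o$ in $K_j$. The
stabilizer of $W\cdot o$ in $M_j$ is closed and has Lie algebra
$\mk c(\mk w)\oplus\mk w$. By Theorem \ref{thm:rankone}, its identity component acts on
$B_j$ with cohomogeneity one. The canonical extension of this action has singular orbit
$S_{\mk u}$ and Lie algebra
\begin{equation}\label{eq:ext}
\mk c(\mk w)\oplus\mk w\oplus\mk a_j\oplus\mk n_j .
\end{equation}
We call it the \textbf{standard extension} defined by $(j,\mk u)$. Note that
$\mk c(0)=\mk k_j$ and $\mk c(\mk a^j)=\mk k_0$.

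\begin{remark}
In \cite{So} the first summand of \eqref{eq:ext} is written $N_{\mk k_j}(\mk w)$. That
symbol has to be read as $\mk c(\mk w)$: for $\mk u=\mk u'\oplus\mk g_{2\beta}$, the
literal normalizer lies in $\mk k_0$ and is not transitive on the normal sphere.
\end{remark}

\section{The nilpotent construction in rank two}\label{sec:nil}

\begin{theorem}\label{thm:nil}
Let $\mk v\subseteq\mk n_j^1$ satisfy \textup{(N1)} and \textup{(N2)}. Then the action
of $H_{j,\mk v}$ has a totally geodesic singular orbit or is orbit equivalent to a
canonical extension from $B_i$, where $i\neq j$.
\end{theorem}

\begin{proof}
Let $\mk q$ be the Lie algebra of $P$. We first show that, after conjugation by an
element of $K_j$,
\begin{equation}\label{eq:borel}
\mk a\oplus\mk n^j\subseteq\mk q .
\end{equation}
Condition (N1) says that $L_j=PK_j$, or equivalently $L_j=K_jP$. So the $L_j$-orbit of
$\mk v^\perp$ in the Grassmannian is a $K_j$-orbit and hence compact. View it as a set
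$\mathcal O$ of lines in $\bigwedge^d\mk n_j^1$, where $d=\dim\mk v^\perp$. These lines
span an $L_j$-module $E$, on which $H_\beta$ acts as a symmetric operator. Let
$E_+\subseteq E$ be the eigenspace for its largest eigenvalue. Some line
$\R\omega\in\mathcal O$ has a nonzero component $\omega_+$ in $E_+$, and
\[
\R\omega_+=\lim_{t\to\infty}\exp(tH_\beta)\,\R\omega\in\mathcal O .
\]
The algebra $\mk n^j$ raises the eigenvalues of $H_\beta$, so it annihilates
$\omega_+$. Both $H_\beta$ and $\mk a_j$ preserve $\R\omega_+$, the latter because it
acts on $\mk n_j^1$ by scalars. Replacing $\mk v^\perp$ with the subspace represented
by $\R\omega_+$ gives \eqref{eq:borel}.

By \eqref{eq:borel} and \eqref{eq:adj}, $\mk v$ is invariant under
$\mk a\oplus\theta\mk n^j$. Thus $\mk v$ and $\mk v^\perp$ are the sums of their
intersections $\mk v_\lambda$ and $\mk v^\perp_\lambda$ with the root spaces. Moreover,
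the Lie algebra of $H_{j,\mk v}$ contains the subalgebra
\[
\mk s=(\mk a\oplus\mk n)\ominus\mk v
     =\mk a\oplus\mk n^j\oplus\mk v^\perp\oplus\mk n_j^2 .
\]
The singular orbit therefore contains $S_{\mk v}$, and the two coincide because they
have the same dimension. Finally, $\mk q$ contains $\mk a$, so it is the sum of its
intersections with $\mk g_0$ and the root spaces. This leaves two cases.

\smallskip
\emph{Case 1: $\mk q\subseteq\mk g_0\oplus\mk n^j$.} Here
$\mk q\cap\mk k\subseteq\mk k_0$, so $C$ centralizes $\mk a$ and preserves every
$\mk v_\lambda$. By (N2), $\mk v=\mk v_\lambda$ for a single $\lambda$. Then
$[\mk g_{-\beta},\mk v]\subseteq\mk v_{\lambda-\beta}=0$, and Lemma \ref{lem:roots}
gives $\lambda=\alpha$. Hence $\mk v\subseteq\mk g_\alpha\subseteq\mk n^i$. Let $W$ be
the connected group with Lie algebra $(\mk a^i\oplus\mk n^i)\ominus\mk v$. The compact
group $C\subseteq K_i$ normalizes $W$ and is transitive on the unit normal sphere of
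$W\cdot o$ in $B_i$. So $CW$ acts on $B_i$ with cohomogeneity one. Its canonical
extension has the singular orbit $A_iN_iW\cdot o=S_{\mk v}$, and thus the same orbits
as $H_{j,\mk v}$.

\smallskip
\emph{Case 2: $\theta X\in\mk q$ for some nonzero $X$ in $\mk g_\beta$ or
$\mk g_{2\beta}$.} By \eqref{eq:borel}, $X+\theta X\in\mk q$. For a suitable $t$, the
element $\exp t(X+\theta X)\in P$ normalizes $\mk a$ and acts on it as the reflection
in $\beta$ \cite[Proposition 6.52]{Kn}. It carries $\mk n^j$ onto $\theta\mk n^j$, so
$\theta\mk n^j\subseteq\mk q$. Consequently both $\mk v^\perp$ and $\mk v$ are
invariant under $\mk n^j\oplus\theta\mk n^j$. We claim that $[\mk v,\mk v^\perp]=0$.

Let $X\in\mk v_\lambda$ and $Y\in\mk v^\perp_\mu$ with $\lambda\neq\mu$. The vector
$Z=[\theta X,Y]$ lies in $\mk g_{\mu-\lambda}\subseteq\mk n^j\oplus\theta\mk n^j$.
Hence $[X,Z]\in\mk v$, and $|Z|^2=-\ip{Y}{[X,Z]}=0$. Now \eqref{eq:norm} and
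\eqref{eq:notG2} give $|[X,Y]|^2=-\ip\lambda\mu|X|^2|Y|^2\leqslant0$. Thus
\begin{equation}\label{eq:distinct}
[\mk v_\lambda,\mk v^\perp_\mu]=0\qquad\text{for }\lambda\neq\mu .
\end{equation}
To treat $\lambda=\mu$, note that $\mk v_\lambda$ is spanned by the brackets $[Z,X]$
with $Z\in\mk g_{\pm\beta}$ and $X\in\mk v_{\lambda\mp\beta}$. Indeed, a vector of
$\mk v_\lambda$ orthogonal to all of them commutes with $\mk g_\beta$ and
$\mk g_{-\beta}$ by \eqref{eq:adj}, and so vanishes by Lemma \ref{lem:roots}. For such
$Z,X$ and for $Y\in\mk v^\perp_\lambda$, we have
$[Z,Y]\in\mk v^\perp_{\lambda\pm\beta}$, so \eqref{eq:distinct} yields
\[
[[Z,X],Y]=[Z,[X,Y]]-[X,[Z,Y]]=0 .
\]
This proves the claim. Since also $[\mk v,\mk a\oplus\mk n^j]\subseteq\mk v$ and
$[\mk v,\mk n_j^2]\subseteq\mk n_j^3=0$, we obtain $[\mk v,\mk s]\subseteq\mk v$. By
\eqref{eq:II}, $S_{\mk v}$ is totally geodesic.
\end{proof}

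Type $G_2$ has to be excluded: \eqref{eq:notG2} fails there, and the nilpotent
construction does produce new actions \cite{BT13}. We now turn to congruence.

\begin{proposition}\label{prop:cong}
Let $\mk u\subseteq\mk a^j\oplus\mk n^j$ be standard. Then $S_{\mk u}$ is not totally
geodesic. If $\Sigma$ is of type $B_2$ or $BC_2$, the congruence class of $S_{\mk u}$
determines $j$.
\end{proposition}

\begin{proof}
Choose nonzero vectors $\xi\in\mk u\cap\mk g_\beta$ and $X\in\mk g_\alpha$. By Lemma
\ref{lem:roots}, $Y=[\xi,X]\neq0$. Both $X$ and $Y$ lie in $\mk n_j$ and so are tangent
to $S_{\mk u}$. Since $[\xi,Y]\in\mk g_{\alpha+2\beta}$ is orthogonal to $X$, formula
\eqref{eq:II} gives $2(\II(X,Y),\xi)=(Y,Y)\neq0$.

A unit normal vector $\eta\in\mk p$ of $S_{\mk u}$ is tangent to the rank-one space
$B_j$, so it is $K_j$-conjugate to $H_\beta/|\beta|$. The Jacobi operator of $\eta$ is
$-\ad(\eta)^2|_{\mk p}$. Its least eigenvalue is therefore
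$-\max_{\lambda\in\Sigma}\ip\lambda\beta^2/|\beta|^2$, and this number is a congruence
invariant of $S_{\mk u}$. For $\beta=e_1-e_2$ it is $-2|e_1|^2$. For $\beta=e_2$ it is
$-|e_1|^2$ in type $B_2$ and $-4|e_1|^2$ in type $BC_2$.
\end{proof}

Theorems \ref{thm:BT}(b), \ref{thm:nil}, and \ref{thm:rankone}, together with
Proposition \ref{prop:cong}, give the following.

\begin{corollary}\label{cor:main}
Suppose each boundary component $B_j$ is a real or complex hyperbolic space. Then every
cohomogeneity-one action on $M$ belongs to exactly one of three classes: it has no
singular orbit, it has a totally geodesic singular orbit, or it is orbit equivalent to
a standard extension. Equivalent standard extensions have the same $\dim\mk u$ and, in
types $B_2$ and $BC_2$, the same $j$. \qed
\end{corollary}

The first two classes are listed in Theorem \ref{thm:BT}(a),(c). To realize the orbits
in (c) we use closed connected subgroups $H$ with $\theta$-stable Lie algebra. For
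these, $H\cdot o$ is totally geodesic, so we only need to check that $H\cap K$ is
transitive on the unit normal sphere.

\section{Classification of cohomogeneity-one actions on
\texorpdfstring{$\SL(3,\Hq)/\Sp(3)$}{SL(3,H)/Sp(3)}}\label{sec:A}

Here $\Sigma$ is of type $A_2$ with all multiplicities equal to $4$, and
$B_1\simeq B_2\simeq\R H^5$. We take $\mk a$ diagonal and $\mk n$ strictly upper
triangular.

\begin{theorem}\label{thm:A}
Up to orbit equivalence, the cohomogeneity-one actions on $\SL(3,\Hq)/\Sp(3)$ are given
by the following groups, without repetition.
\begin{enumerate}[\normalfont(1)]
\item $H_\ell$, with $\ell\subset\mk a$ a line taken modulo the reflection exchanging
$H_{\alpha_1}$ and $H_{\alpha_2}$. The orbits form a Riemannian foliation with
congruent leaves.
\item $H_1$. The orbits form a Riemannian foliation with exactly one minimal leaf.
\item $L_1$, with the $6$-dimensional totally geodesic singular orbit
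$F_1\simeq\R H^5\times\R$.
\item $\SL(3,\C)$, with the $8$-dimensional totally geodesic singular orbit
$\SL(3,\C)/\SU(3)$.
\item $H^\Lambda_{1,k}$, $k\in\{0,1,2,3\}$, with Lie algebra
$\mk c(\mk w)\oplus\mk w\oplus\mk a_1\oplus\mk n_1$. Here
$\mk w\subset\mk a^1\oplus\mk g_{\alpha_2}$ is any $k$-dimensional subspace, containing
$\mk a^1$ if $k>0$, and
$\mk c(\mk w)\simeq\mk{sp}(1)\oplus\mk{so}(5-k)\oplus\mk{so}(k)$. This is the canonical
extension of the action on $B_1$ with totally geodesic singular orbit $\R H^k$. Its
singular orbit is minimal of codimension $5-k$.
\end{enumerate}
\end{theorem}

\begin{proof}
We apply Corollary \ref{cor:main}. Theorem \ref{thm:BT}(a) gives (1) and (2). For (3)
and (4), regard $\mk p$ as the space of traceless quaternionic Hermitian matrices. The
normal space of $L_1\cdot o$ is the off-diagonal block $\Hq^2$, with the standard
action of $\Sp(2)\subset L_1$. The normal space of $\SL(3,\C)\cdot o$ consists of the
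complex skew-symmetric matrices multiplied by the quaternion $\mathbf j$, and $\SU(3)$
acts on it as on $\bigwedge^2\C^3\simeq\overline{\C^3}$. Both representations are
transitive on spheres. The two orbits have different dimensions and exhaust the list in
Theorem \ref{thm:BT}(c).

Let $T$ be the antidiagonal permutation matrix. The automorphism $X\mapsto-TX^*T$
commutes with $\theta$, preserves $\mk a$ and $\mk n$, and exchanges the simple roots.
The induced isometry turns extensions from $B_2$ into extensions from $B_1$. The
standard extensions with $j=1$ are those in (5), and their codimensions are distinct.
Finally, $\mk k_1=\mk{sp}(1)\oplus\mk{sp}(2)$, where the first summand acts trivially
on $B_1$ and the second acts as $\mk{so}(5)$. This gives $\mk c(\mk w)$.
\end{proof}

\section{Classification of cohomogeneity-one actions on
\texorpdfstring{$\SO(5,\C)/\SO(5)$}{SO(5,C)/SO(5)}}\label{sec:B}

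Here $\Sigma$ is of type $B_2$ with all multiplicities equal to $2$, and both boundary
components are homothetic to $\R H^3$.

\begin{theorem}\label{thm:B}
Up to orbit equivalence, the cohomogeneity-one actions on $\SO(5,\C)/\SO(5)$ are given
by the following groups, without repetition.
\begin{enumerate}[\normalfont(1)]
\item $H_\ell$, with $\ell\subset\mk a$ a line. The orbits form a Riemannian foliation
with congruent leaves.
\item $H_i$, $i\in\{1,2\}$. The orbits form a Riemannian foliation with exactly one
minimal leaf.
\item $\SO(4,\C)$, with the $6$-dimensional totally geodesic singular orbit
$\SO(4,\C)/\SO(4)\simeq\R H^3\times\R H^3$.
\item $H^\Lambda_{j,0}$, $j\in\{1,2\}$, with Lie algebra
$\mk k_j\oplus\mk a_j\oplus\mk n_j$. It extends the action on $B_j$ fixing a point, and
its singular orbit is minimal of codimension $3$.
\item $H^\Lambda_{j,1}$, $j\in\{1,2\}$, with Lie algebra
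$\mk k_0\oplus\mk a\oplus\mk n_j$. It extends the action on $B_j$ whose singular orbit
is a geodesic, and its singular orbit is minimal of codimension $2$.
\end{enumerate}
\end{theorem}

\begin{proof}
The Dynkin diagram has no nontrivial symmetry, so Theorem \ref{thm:BT}(a) gives (1) and
(2). The normal space of $\SO(4,\C)\cdot o$ is the standard module $\R^4$ of $\SO(4)$,
so Theorem \ref{thm:BT}(c) gives (3). For each $j$ there are two standard subspaces,
corresponding to $\mk w=0$ and $\mk w=\mk a^j$, and \eqref{eq:ext} turns them into (4)
and (5). By Corollary \ref{cor:main}, the list is complete and has no repetitions.
\end{proof}

\section{Classification of cohomogeneity-one actions on the noncompact complex
two-plane Grassmannians}\label{sec:C}

Let $M=\Gr^*(2,\C^{n+4})$, $n\geqslant1$, and $G=\SU(n+2,2)$. Then $\Sigma$ is of type
$BC_2$, $B_1\simeq\C H^{n+1}$, and $B_2\simeq\R H^3$. Identify $\mk p$ with the space
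of complex $(n+2)\times2$ matrices. The complex structure of $M$ is multiplication by
$i$, and the quaternion-K\"ahler structure is right multiplication by $\mk{su}(2)$. The
component $B_1$ is the orbit of a standardly embedded $\SU(n+1,1)$. It is a complex
submanifold, so K\"ahler angles in $B_1$ and in $M$ agree.

\begin{theorem}\label{thm:C}
Up to orbit equivalence, the cohomogeneity-one actions on $M$ are given by the
following groups, without repetition.
\begin{enumerate}[\normalfont(1)]
\item $H_\ell$, with $\ell\subset\mk a$ a line. The orbits form a Riemannian foliation
with congruent leaves.
\item $H_i$, $i\in\{1,2\}$. The orbits form a Riemannian foliation with exactly one
minimal leaf.
\item $\SU(n+1,2)$. Its singular orbit $\Gr^*(2,\C^{n+3})$ has codimension $4$ and is
totally geodesic, complex, and quaternionic.
\item $\SU(n+2,1)$. Its singular orbit $\C H^{n+2}$ has dimension $2n+4$ and is totally
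geodesic, complex, and totally complex for the quaternion-K\"ahler structure.
\item $\Sp(m+1,1)$, if $n=2m$. Its singular orbit $\Hq H^{m+1}$ has dimension $2n+4$
and is totally geodesic, totally real for the complex structure, and quaternionic.
\item $H^\Lambda_{2,0}$ and $H^\Lambda_{2,1}$, with Lie algebras
$\mk k_2\oplus\mk a_2\oplus\mk n_2$ and $\mk k_0\oplus\mk a\oplus\mk n_2$. They extend
the actions on $B_2$ whose singular orbits are a point and a geodesic. Their singular
orbits are minimal of codimensions $3$ and $2$, respectively.
\item $H^\Lambda_{1,(\varphi,k)}$, with Lie algebra
$\mk c(\mk w)\oplus\mk w\oplus\mk a_1\oplus\mk n_1$. Here $\mk w$ is the orthogonal
complement in $\mk a^1\oplus\mk g_{\alpha_2}\oplus\mk g_{2\alpha_2}$ of any subspace
$\mk u$ of dimension $k$ and constant K\"ahler angle $\varphi$, subject to one of the
following:
\begin{enumerate}[\normalfont(a)]
\item $\varphi=0$, $k\in\{2,4,\dots,2n+2\}$, and $\mk u\subseteq\mk g_{\alpha_2}$ if
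$k\leqslant2n$;
\item $\varphi=\frac\pi2$, $k\in\{2,3,\dots,n+1\}$, with
$\mk u\subseteq\mk g_{\alpha_2}$ if $k\leqslant n$ and
$\mk u\supseteq\mk g_{2\alpha_2}$ if $k=n+1$;
\item $0<\varphi<\frac\pi2$, $k\in\{2,4,\dots,2\lfloor\frac n2\rfloor\}$, and
$\mk u\subseteq\mk g_{\alpha_2}$.
\end{enumerate}
It extends an action on $B_1$, and its singular orbit is minimal of codimension $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thm:BT}(a) gives (1) and (2). In (3), the normal space at $o$ is one row
of $\mk p$, on which $\SU(2)$ acts as on $\C^2$. In (4), it is one column, on which
$\SU(n+2)$ acts as on $\C^{n+2}$. In (5), the tangent space $V\simeq\Hq^{m+1}$ consists
of the matrices whose $2\times2$ blocks lie in $\R\cdot\SU(2)$. The normal space is
$iV$, on which $\Sp(m+1)$ acts as on $\Hq^{m+1}$. All three representations are
transitive on spheres, and the position of each orbit relative to the two structures is
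visible from these descriptions. The orbits are pairwise nonisometric and exhaust the
list in Theorem \ref{thm:BT}(c).

The standard extensions with $j=2$ are those in (6). By Theorem \ref{thm:rankone},
those with $j=1$ are those in (7), and their class depends only on $(\varphi,k)$. Here
we use that a totally real subspace containing $\mk g_{2\alpha_2}$ is orthogonal to
$\mk a^1$, so that the case $k=n+1$ of (b) is the third type of standard subspace. By
Corollary \ref{cor:main}, the list is complete, and a repetition could only involve two
members of (7) with the same $k$. Every isometry of the irreducible Hermitian symmetric
space $M$ is holomorphic or antiholomorphic, and so preserves the K\"ahler angle of a
normal space. Two equivalent members of (7) therefore also have the same $\varphi$.
\end{proof}

\end{document}
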